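\documentclass{article}
\usepackage{amssymb,amsmath}
\newenvironment{proof}{{\sl Proof:}}{\hfill{$\square$}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{{\mathbb F}}
\def\mF{{\mathcal F}}
\def\mG{{\mathcal G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title{The Minimum Distance of the One-Point Codes on a Garcia-Stichtenoth Tower Beyond the Order Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bras-Amor\'os and O'Sullivan computed the order (Feng-Rao) bound for the dual one-point codes on a Garcia-Stichtenoth tower over $\F_{q^2}$. If the defining divisor has degree $\rho g$, where $g$ is the genus and $\rho<2$ is fixed, their bound stays bounded along the tower. In this article the true minimum distance is shown to grow linearly with the length $n$ whenever $\rho>2-1/(q+1)$. Over the whole range of degrees from the conductor on, the order bound is shown to be attained by a proportion only $O(1/\log n)$ of the codes. The proofs use an averaging argument in the Galois closure and an explicit character of the divisor class group.
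\end{abstract}

\section*{Introduction}

Let $q$ be a power of a prime $p$. The tower of Garcia and Stichtenoth \cite{GS} consists of the function fields $\mF^m=\F_{q^2}(x_1,\dots,x_m)$, where
\begin{equation}\label{eq:tower}
x_{j+1}^q+x_{j+1}=\frac{x_j^q}{x_j^{q-1}+1}.
\end{equation}
Put $\Omega=\{\alpha\in\F_{q^2}:\alpha^q+\alpha=0\}$, $\Omega^*=\Omega\setminus\{0\}$, $N=q^{m-1}$ and $h=\lceil m/2\rceil$. We will use the following facts from \cite[Section~3]{GS}.
\begin{itemize}
\item Each step $\mF^{j+1}/\mF^j$ is Galois of degree $q$. A place that ramifies in it is totally ramified, with different exponent $2(q-1)$.
\item Only the places $x_1\in\Omega\cup\{\infty\}$ can ramify in $\mF^m/\mF^1$. Those with $x_1\in\Omega^*\cup\{\infty\}$ are totally ramified, while $x_1=0$ is unramified in $\mF^3/\mF^1$.
\item The places $x_1\in\F_{q^2}\setminus\Omega$ split completely in $\mF^m/\mF^1$.
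\item The genus of $\mF^m$ is $g=(q^h-1)(q^{m-h}-1)$.
\end{itemize}
Let $Q$ be the pole of $x_1$ in $\mF^m$, and let $D$ be the sum of the $n=(q-1)q^m$ rational places with $x_1\in\F_{q^2}\setminus\Omega$. A set of places is identified with its sum. The one-point codes we consider are
$$C_a=\Big\{y\in\F_{q^2}^n:\ \sum_{P\in D}y_P\,\varphi(P)=0\mbox{ for all }\varphi\in L(aQ)\Big\}.$$
The minimum distance of $C_a$ is denoted $d(a)$, with $d(a)=\infty$ if $C_a=0$.

The Weierstrass semigroup $\Lambda$ at $Q$ was found in \cite{PST}. Its conductor is $c=q^m-q^h$. By \cite[Theorem~1]{BO}, the non-gaps below $c$ are
\begin{equation}\label{eq:semigroup}
\mbox{the multiples of }q^{m-2i+1}\mbox{ in }[\,q^m-q^{m-i+1},\,q^m-q^{m-i}),\quad 1\leq i\leq m/2 .
\end{equation}
Since $D\sim nQ$, the nonzero codes with $a\geq c$ are those given by the $n$ values $c\leq a<c+n$.

The {\it order bound} $\delta(a)$ is the minimum of $|\{\mu\in\Lambda:\lambda-\mu\in\Lambda\}|$ over the non-gaps $\lambda>a$. It satisfies $d(a)\geq\delta(a)$ \cite{HLP}. The main theorem of Bras-Amor\'os and O'Sullivan \cite{BO} evaluates it for this tower. In the form given for all Arf semigroups by Campillo, Farr\'an and Munuera \cite{CFM}, its value is
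\begin{equation}\label{eq:order}
\delta(a)=\left\{\begin{array}{ll}
2\,\ell((a+1-c)Q)&\mbox{ if }c\leq a\leq 2c-2,\\
a-2g+2&\mbox{ if }a\geq 2c-2,
\end{array}\right.
\end{equation}
where $\ell(G)=\dim L(G)$. Later work on these codes carried the semigroup method over to the second generalized Hamming weight \cite{FG,FGH} and to relative generalized weights \cite{GMMR}. The earlier result closest to ours is due to Chen \cite{Chen}, who proved that $d(a)>\delta(a)$ for some codes. For that paper we rely on the account in \cite{BO}.

The goal of this paper is to bound $d(a)$ itself. We prove that
$$d(2q^m-b)\geq\frac1r\left(\frac{n}{q^2-1}-\frac{(r+1)\,n}{q^{2r+2}-1}-b\right)\quad\mbox{ for all }b\geq0,\ r\geq1 .$$
Thus $d(a)$ is linear in $n$ for $a\geq(2-\frac1{q+1}+\varepsilon)q^m$, although $\delta(a)$ is bounded for $a\leq(2-\varepsilon)q^m$. For instance, if $q=3$, $m=12$ and $b=3^9$, then the Goppa bound $a-2g+2$ is negative and the order bound is $60$, while our bound with $r=1$ gives $86606$. We also prove that $d(a)>\delta(a)$ for almost all $a$ in the whole range $c\leq a<c+n$.

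One would like to have linear distance for all $a\geq(1+\varepsilon)q^m$, which by the Singleton bound $d(a)\leq a-g+2$ is the largest possible range. We can neither prove nor disprove this. For most $a$ below $(2-\frac1{q+1})q^m$ our gain over the order bound is a single unit.

In Section~\ref{sec:functions} we represent codewords by functions of small degree. The linear bound, together with an upper bound, is derived in Section~\ref{sec:linear}. Sections~\ref{sec:small} and~\ref{sec:character} deal with the smaller and the larger values of $a$, respectively. The results are put together in Section~\ref{sec:main}. General facts on function fields and their codes can be found in \cite{St}.

\section{Description of the codewords}\label{sec:functions}

In this section we compute a canonical divisor and use it to describe $C_a$. Let $R$ be the sum of the places of $\mF^m$ with $x_1\in\Omega\cup\{\infty\}$. When other levels of the tower are involved we write $Q^j$ and $R^j$ for the corresponding divisors of $\mF^j$.

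\begin{lemma}\label{lemma:words}
The divisor $2q^mQ-2R$ is canonical, and so $\deg R=q^m-g+1$. A nonempty set $E\subseteq D$ is the support of a word of $C_a$ if and only if there is a function $f\in\mF^m$ having a pole at every place of $E$ and satisfying
\begin{equation}\label{eq:f}
\dv f\geq 2R-(2q^m-a)Q-E .
\end{equation}
\end{lemma}

\begin{proof}
By transitivity of the different, a place with ramification index $e$ in $\mF^m/\mF^1$ has different exponent $2(e-1)$. So the different is $2\Con(R^1)-2R$. In $\mF^1$ the differential $\eta=dx_1/(x_1^q+x_1)^2$ has divisor $2qQ^1-2R^1$. Hence in $\mF^m$ it has divisor $2q^mQ-2R$.

The words of $C_a$ are the vectors of residues along $D$ of the differentials $\omega$ with $\dv\omega\geq aQ-D$. The support of such a word is the set of poles of $\omega$ in $D$. It remains to write $\omega=f\eta$.
\end{proof}

We will also need the functions $\pi_j=\prod_{i=1}^j(x_i^{q-1}+1)$, with $\pi_0=1$, which come from \cite{PST}. Notice that, by (\ref{eq:tower}), at a place outside $R$ every $x_j$ takes a finite value not in $\Omega$. In particular $\pi_j$ has no zeros in $D$.

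\begin{lemma}\label{lemma:pi}
The functions $\pi_{j-1}x_j^i$, for $1\leq j\leq m$ and $0\leq i\leq q$, belong to $L(q^mQ)$. They separate the places of $D$.
\end{lemma}

\begin{proof}
The case $j=1$ is clear. If the claim holds for $j$, then $L(q^mQ)$ contains $\pi_j$ and $\pi_j(x_{j+1}^q+x_{j+1})=\pi_{j-1}x_j^q$. Every valuation satisfies $v(x^i)\geq\min\{0,v(x^q+x)\}$ for $0\leq i\leq q$, so the claim holds for $j+1$. Finally, a place of $D$ is determined by the values of $x_1,\dots,x_m$, and these are recovered from the values of $\pi_{j-1}$ and $\pi_{j-1}x_j$.
\end{proof}

\section{A linear bound on the minimum distance}\label{sec:linear}

In this section we use the fact that a function field with many rational places has no linear systems of small degree. Define
$$\kappa_r=\frac1{q^2-1}-\frac{r+1}{q^{2r+2}-1}.$$
Then $\kappa_1=1/(q^2+1)$ and $\kappa_2=(q^2+2)/(q^4+q^2+1)>q^{-2}$, and $\kappa_rn$ tends to $q^m/(q+1)$ as $r$ grows.

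Once Lemma~\ref{lemma:words} is available, the case $r=1$ of the next theorem is Pellikaan's gonality argument for abundant codes \cite{Pe}. For larger $r$ we apply Plotkin's averaging, with multiplicities, to the conjugates of a single function. This was suggested by the height bounds for totally $p$-adic numbers in \cite{BZ}.

\begin{theorem}\label{theorem:lower}
For all integers $b\geq0$ and $r\geq1$,
$$d(2q^m-b)\geq\frac{\kappa_rn-b}{r}.$$
\end{theorem}

\begin{proof}
Let $E$ be the support of a nonzero word, let $w=|E|$, and let $f$ be as in Lemma~\ref{lemma:words}, so that $f\in L(bQ+E)$. We must show that $rw+b\geq\kappa_rn$. Since $\kappa_rn<N$, we may assume $(r-1)w<N$.

Let $\widetilde\mF$ be the Galois closure of $\mF^m/\mF^1$ and let $e=[\widetilde\mF:\mF^m]$. The places $x_1\in\F_{q^2}\setminus\Omega$ split completely in $\widetilde\mF$. So its constant field is $\F_{q^2}$ and it has $en$ rational places above $D$. The divisor $\widetilde Q=\Con(Q)$ has degree $e$. It is Galois invariant, because $N\widetilde Q$ is the pole divisor of $x_1$. Hence each conjugate of $f$ over $\mF^1$ lies in $L(b\widetilde Q+E')$ for some set $E'$ of $ew$ places above $D$.

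Fix a place of $\mF^1$ below a place of $E$, and let $S$ be the set of the $eN$ places of $\widetilde\mF$ above it. The Galois group is transitive on $S$, so each place in $S$ is a pole of some conjugate of $f$. On the other hand, $r-1$ conjugates have altogether at most $(r-1)ew<eN$ poles in $S$. We can therefore choose conjugates $f_1,\dots,f_r$ successively, so that each has a pole in $S$ at which the previous ones are regular. Then $1,f_1,\dots,f_r$ span an $\F_{q^2}$-space $V$ of dimension $r+1$, and $V\subseteq L(G)$ for a divisor $G$ of degree $e(b+rw)$.

Let $P$ be a rational place of $\widetilde\mF$. The functions $\varphi\in V$ with $v_P(\varphi)+v_P(G)\geq s$ form a subspace of codimension at most $s$. Thus
$$\sum_{\varphi\in V\setminus\{0\}}\big(v_P(\varphi)+v_P(G)\big)\geq\sum_{s=1}^r\big(q^{2(r+1-s)}-1\big)=\kappa_r\,(q^{2r+2}-1).$$
Add these inequalities over the $en$ places above $D$. Each of the $q^{2r+2}-1$ divisors $\dv\varphi+G$ is effective of degree $e(b+rw)$, so we get $e(b+rw)\geq\kappa_r\,en$.
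\end{proof}

\begin{theorem}\label{theorem:upper}
If $m\geq3$ and $0\leq a\leq n$, then $d(a)\leq4N+\max\{0,a-2q^m\}$.
\end{theorem}

\begin{proof}
Fix $\beta\in\F_{q^2}\setminus\Omega$. By (\ref{eq:tower}), the function $x_2-\beta$ has a pole of order $N/q\geq2$ at each of the $q$ places with $x_1\in\Omega^*\cup\{\infty\}$. It has $N$ simple zeros, which belong to $D$ and lie above $q$ values of $x_1$.

Let $j=\max\{0,\lceil a/N\rceil-2q+2\}$. Since $j\leq q^2-2q$, there are distinct $\alpha_1,\dots,\alpha_j\in\F_{q^2}\setminus\Omega$ different from those $q$ values. Put
$$f=\frac{x_1^2}{(x_2-\beta)(x_1-\alpha_1)\cdots(x_1-\alpha_j)}.$$
Away from $Q$, its poles are simple and form a set $E\subseteq D$ with $(j+1)N$ elements. It vanishes at least twice at every place of $R$ other than $Q$, and $v_Q(f)=(j-2)N+N/q\geq a-2q^m+2$. So (\ref{eq:f}) holds, and $d(a)\leq(j+1)N$, which is at most the stated bound.
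\end{proof}

For $q\geq3$ we have $\kappa_1n\geq3N/5$. So, for $q,m\geq3$ and $2q^m-N/2\leq a\leq n$, the two theorems and the Goppa bound determine $d(a)$ up to absolute constants:
$$\frac1{11}\leq\frac{d(a)}{N+\max\{0,a-2q^m\}}\leq4 .$$

\section{Divisors of small degree}\label{sec:small}

In this section we treat the values $a\geq q^m$ that Theorem~\ref{theorem:lower} does not reach. We start from the rank inequality in the $AB$ method of van Lint and Wilson \cite{LW} and rule out equality in it.

\begin{theorem}\label{theorem:small}
If $m\geq4$ and $0\leq t<q^m-q^{m-1}+q^{m-2}$, then
$$d(q^m+t)\geq2\,\ell(tQ)+1 .$$
\end{theorem}

\begin{proof}
Let $A=L(tQ)$, $B=L(q^mQ)$ and $k=\dim A$. By (\ref{eq:semigroup}) we have $k\leq2q-1$, and the subspace $L(\lfloor t/q^{m-3}\rfloor Q^3)$ of $A$ also has dimension $k$. Hence $A\subseteq\mF^3$. Suppose that $y\in C_{q^m+t}$ is nonzero and that its support $E$ has at most $2k$ elements.

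Restriction to $E$ is injective on $A$. Indeed, if $\varphi\in A$ vanishes on $E$ and $f$ is as in Lemma~\ref{lemma:words}, then $\varphi f\in L(q^mQ-2R)$. The dimension of this space is the index of speciality of $q^mQ$, which is zero because $q^m\geq c$.

The spaces $A|_E\subseteq B|_E$ are orthogonal for the nondegenerate form $\sum_{P\in E}y_Pu_Pv_P$. So $k\leq\dim B|_E\leq|E|-k\leq k$, and therefore $A|_E=B|_E$. By Lemma~\ref{lemma:pi} it follows that $A$ separates the places of $E$. It also follows that
\begin{equation}\label{eq:BB}
\sum_{P\in E}y_P\,\varphi(P)\varphi'(P)=0\quad\mbox{ for all }\varphi,\varphi'\in B .
\end{equation}

Suppose $t<(q-1)N$. Then $A$ consists of polynomials in $x_1$, so $x_1$ is injective on $E$, and $|E|\leq2k\leq2q-2$. By (\ref{eq:BB}), $y$ is orthogonal to $1,x_1,\dots,x_1^{2q}$. This forces $y=0$, a contradiction.

Suppose now $t\geq(q-1)N$. For $j=2,3$ let $E^j$ be the set of places of $\mF^j$ below $E$. Let $y^j$ be the word on $\mF^j$ obtained by adding the entries of $y$ above each place. Since $A\subseteq\mF^3$ separates $E$, the support of $y^3$ is $E^3$. Moreover $y^3$ is orthogonal to $L((2q^3-q^2)Q^3)$, which is contained in $L((q^m+t)Q)$. By Lemma~\ref{lemma:words} applied to $\mF^3$,
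$$L\big(q^2Q^3+\Con(E^2)-2R^3\big)\neq0 .$$
The Galois group of $\mF^3/\mF^2$ acts on this space. Being a $p$-group, it fixes a nonzero element, which then belongs to $\mF^2$. As a function of $\mF^2$, this element has at most $|E^2|+\lfloor(q^2-2)/q\rfloor=|E^2|+q-1$ poles, counted with multiplicity. It vanishes at the $q-1$ places with $x_1\in\Omega^*$. It vanishes at least twice at the $q$ places with $x_1=0$, since these are unramified in $\mF^3$. Hence $|E^2|\geq2q>k$.

It follows that some place of $E^2$ lies below exactly one place of $E$, and so $y^2\neq0$. By (\ref{eq:BB}) and Lemma~\ref{lemma:pi}, $y^2$ is orthogonal to the functions
$$\pi_1x_1^ix_2^j\in L(2q^2Q^2),\qquad 0\leq i,j\leq q.$$
The irreducible equation relating $x_1$ and $x_2$ has bidegree $(q,q)$, so these functions span a space of dimension $(q+1)^2-1$. As $\mF^2$ has genus $(q-1)^2$, this space is all of $L(2q^2Q^2)$. By the Goppa bound, $y^2$ has weight at least $2q^2-2(q-1)^2+2=4q$. This contradicts $|E|\leq2k\leq4q-2$.
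\end{proof}

\section{A character of the divisor class group}\label{sec:character}

For $a\geq2c-2$ the order bound is the Goppa bound, and a word attaining it gives a linear equivalence of divisors. In this section we find an obstruction to such an equivalence. The construction imitates the Shimura covering of a modular curve and was suggested by Elkies' modular interpretation of the Garcia-Stichtenoth towers \cite{El}. The proofs do not use that interpretation.

Assume $m\geq3$, so that $2\leq h\leq m-1$. For a power series $X$ in a new variable $T$, let $X^{(q^i)}$ be the series obtained by raising its coefficients to the power $q^i$. Put $s_j=x_j^{q-1}$ and define $U_m,\dots,U_1\in1+T\mF^m[[T]]$ by
$$U_m=1,\qquad U_j=1-\frac{T}{1+s_{j+1}U_{j+1}}.$$

\begin{lemma}\label{lemma:riccati}
For $1\leq j\leq m$,
$$U_j\big(1+s_j^qU_j^{(q)}\big)\equiv(1+s_j)^{q-1}(1-T+s_jU_j)\pmod{T^{m-j+1}}.$$
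\end{lemma}

\begin{proof}
We use descending induction, the case $j=m$ being clear. Let $j<m$ and $H=1+s_{j+1}U_{j+1}$. Raising (\ref{eq:tower}) to the power $q-1$ gives
$$s_{j+1}(1+s_{j+1})^{q-1}=s_j^q/(1+s_j)^{q-1}.$$
Call this element $\sigma$. The congruence for $j+1$, multiplied by $s_{j+1}$, reads $(H-1)H^{(q)}\equiv\sigma(H-T)$ modulo $T^{m-j}$.

Since $U_j=1-T/H$, we have $1+s_j^qU_j^{(q)}=(1+s_j)^{q-1}(1+s_j-\sigma T/H^{(q)})$. So the difference of the two sides of the congruence for $j$, divided by $(1+s_j)^{q-1}$, equals
$$U_j-1+T-\frac{\sigma TU_j}{H^{(q)}}=T\,\frac{(H-1)H^{(q)}-\sigma(H-T)}{HH^{(q)}}.$$
This is divisible by $T^{m-j+1}$.
\end{proof}

For a field $K$, let $\mG(K)$ be the multiplicative group of the elements of $K[T]/(T^h)$ with constant term $1$.

\begin{lemma}\label{lemma:psi}
There is a homomorphism $\psi$ from the divisor class group of $\mF^m$ to $\mG(\F_q)$ with the following properties.
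\begin{enumerate}
\item $\psi(P)=1$ for all $P\in D$.
\item $\psi(Q)=(1-T)^{-1}$ and $\psi(2R)=1$.
\item On the places of degree $e$, $\psi$ takes at most $2q^{2e}$ values modulo $T^{\lceil h/2\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{eq:tower}) can be written as $(x_{j+1}^q+x_{j+1})(x_j^{-q}+x_j^{-1})=1$. So $x_j\mapsto1/x_{m+1-j}$ defines an automorphism $\iota$ of $\mF^m$. By (\ref{eq:tower}), each place of $R$ has a {\it type} $i\in\{0,\dots,m+1\}$ such that, at that place, $x_j=0$ for $j<i$, $x_j\in\Omega^*$ for $j=i$, and $x_j=\infty$ for $j>i$. Let $R_i$ be the sum of the places of type $i$. Then $R_0=Q$, and $\iota$ interchanges $R_i$ and $R_{m+1-i}$.

From now on we work modulo $T^h$. Put
$$s=s_h,\quad U=U_h,\quad V=\iota(U_{m+1-h}),$$
$$\gamma=1-s(1+s)^{q-1},\quad\theta=s(1+s)^{q-1}(1-T).$$
Lemma~\ref{lemma:riccati} holds modulo $T^h$ for $j=h$ and for $j=m+1-h$. Multiply the first of these congruences by $s$. Apply $\iota$ to the second, multiply it by $s^q$, and use $s^q-(1+s)^{q-1}=-\gamma$. We obtain
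\begin{equation}\label{eq:UV}
(sU)^{(q)}+\gamma=\frac{\theta}{sU},\qquad V^{(q)}-\gamma=\frac{\theta}{V}.
\end{equation}
Adding these shows that $W=(sU+V)/(1+s)\in\mG(\mF^m)$ satisfies
\begin{equation}\label{eq:W}
W^{(q)}/W=(1-T)/(UV).
\end{equation}

The coefficients of $U$ are regular at every place $P$ that is not of type $i>h$. Indeed, let $j>h$ and suppose that $U_j$ is regular at $P$. Either $s_j$ is regular at $P$ and $1+s_j$ is a unit, or $s_j$ has a pole and we write $1/(1+s_jU_j)=s_j^{-1}/(s_j^{-1}+U_j)$. In both cases $U_{j-1}$ is regular at $P$. The second case also shows that $U(P)=1$ if $P$ has type $i\leq h$. Applying $\iota$, we see that $V$ is regular at every place that is not of type $i<h$, and that $V(P)=1$ if $P$ has type $i\geq h$.

Now solve $Y^{(q)}=UY$ with $Y=1+Y_1T+\dots+Y_{h-1}T^{h-1}$ over a separable closure of $\mF^m$. This is a chain of Artin-Schreier equations, in which $Y_i^q-Y_i$ is a polynomial in $Y_1,\dots,Y_{i-1}$ and the coefficients of $U$. The solutions form a coset of $\mG(\F_q)$. So $\mF'=\mF^m(Y_1,\dots,Y_{h-1})$ is Galois over $\mF^m$, and $\tau\mapsto\tau(Y)/Y$ embeds its Galois group in $\mG(\F_q)$.

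If $U$ is regular at a place $P$ of degree $e$, the equations are integral at $P$ and separable modulo $P$. Hence $P$ is unramified in $\mF'$, and its Frobenius element is
\begin{equation}\label{eq:frobU}
\chi(P)=\prod_{i=0}^{2e-1}U(P)^{(q^i)}.
\end{equation}
By (\ref{eq:W}), $(YW)^{(q)}=(1-T)V^{-1}\,YW$. So, in the same way, if $V$ is regular at $P$ then $P$ is unramified and
\begin{equation}\label{eq:frobV}
\chi(P)=(1-T)^{2e}\Big/\prod_{i=0}^{2e-1}V(P)^{(q^i)}.
\end{equation}
At each place at least one of $U$ and $V$ is regular, so $\mF'/\mF^m$ is abelian and everywhere unramified. By Artin reciprocity \cite[Chapter~9]{Ro}, the extension of $\chi$ to all divisors is trivial on principal divisors. Define $\psi(G)=\chi(G)(1-T)^{-\deg G}$.

\begin{enumerate}
\item At $P\in D$ we have $s^{q+1}=1$ and $s\neq-1$, hence $s(1+s)^{q-1}=1$. So $\gamma=0$ and $\theta=1-T$ at $P$, and (\ref{eq:UV}) gives $\chi(P)=U(P)U(P)^{(q)}=1-T$.

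\item By (\ref{eq:frobU}) and (\ref{eq:frobV}), a place $P$ of type $i$ has $\psi(P)=(1-T)^{-\deg P}$ if $i\leq h$, and $\psi(P)=(1-T)^{\deg P}$ if $i\geq h$. This gives $\psi(Q)$. The smaller of $i$ and $m+1-i$ is at most $h$, the larger is at least $h$, and $\deg R_i=\deg R_{m+1-i}$. So $\psi(R_i+R_{m+1-i})=1$, and the product over $i$ gives $\psi(2R)=1$.

\item The places of degree $e$ in $R$ give at most two values. Let $P\notin R$ have degree $e$, and evaluate everything at $P$. There are at most $q^{2e}-1$ possibilities for $s\in\F_{q^{2e}}^*$. By (\ref{eq:UV}),
$$M\begin{pmatrix}1\\U\end{pmatrix}=U\begin{pmatrix}1\\U^{(q)}\end{pmatrix},\quad\mbox{ where }M=\begin{pmatrix}0&1\\ \theta s^{-q-1}&-\gamma s^{-q}\end{pmatrix}.$$
Hence $(1,U)^t$ is an eigenvector of $M^{(q^{2e-1})}\cdots M^{(q)}M$ with eigenvalue $\chi(P)$. So $\chi(P)$ is a root of a monic quadratic polynomial over $\F_{q^{2e}}[T]/(T^h)$ that depends only on $s$ and $e$. Having a root, this polynomial factors as $(X-\xi)(X-\xi')$, and each of its roots is congruent to $\xi$ or to $\xi'$ modulo $T^{\lceil h/2\rceil}$. In total there are at most $2+2(q^{2e}-1)$ values.
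\end{enumerate}
\end{proof}

\begin{theorem}\label{theorem:goppa}
Let $m\geq3$.
\begin{enumerate}
\item If $d(a)=a-2g+2$, then $a$ is divisible by the least power of $p$ that is at least $m/2$.
\item For each $z\geq0$, the integers $a$ with $d(a)=a-2g+2+z$ lie in at most $(3q^2)^z$ residue classes modulo the least power of $p$ that is at least $m/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the support of a nonzero word of weight $a-2g+2+z$. By Lemma~\ref{lemma:words}, the divisor $2R-(2q^m-a)Q-E+Z$ is principal for some effective $Z$, and $\deg Z=z$. Since $(1-T)^{q^m}=1$ in $\mG(\F_q)$, Lemma~\ref{lemma:psi} gives
$$\psi(Z)=(1-T)^a .$$
The order of $1-T$ modulo $T^i$ is the least power of $p$ that is at least $i$. If $z=0$ then $Z=0$, and both claims follow.

If $z>0$, write $Z$ as a sum of $j$ places, whose degrees form a composition of $z$. By Lemma~\ref{lemma:psi}, the number of possible values of $\psi(Z)$ modulo $T^{\lceil h/2\rceil}$ is at most
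$$\sum_{j=1}^z\binom{z-1}{j-1}2^jq^{2z}\leq(3q^2)^z.$$
Since $\lceil h/2\rceil=\lceil m/4\rceil$, the second claim follows.
\end{proof}

\section{The Minimum Distance and the Order Bound}\label{sec:main}

We now fix $q$ and $0<\varepsilon<1/(q+1)$ and let $m$ grow, so that $g/q^m$ tends to $1$. All constants depend only on $q$ and $\varepsilon$.

\begin{lemma}\label{lemma:delta}
We have $\delta(a)=O(\sqrt n)$ for $a\leq2q^m$, and $\delta(a)=O(1)$ for $a\leq(2-\varepsilon)q^m$.
\end{lemma}

\begin{proof}
The function $\delta$ is nondecreasing, and $\delta(2q^m)=2(q^h+q^{m-h})$ by (\ref{eq:order}). By (\ref{eq:semigroup}) there are $q^i-1$ non-gaps below $(1-q^{-i})q^m$, for $i\leq m/2$. Fix $i$ with $q^{-i}<\varepsilon$. For large $m$, the inequality $a\leq(2-\varepsilon)q^m$ implies $a\leq 2c-2$ and $a+1-c<(1-q^{-i})q^m$. So (\ref{eq:order}) gives $\delta(a)<2q^i$.
\end{proof}

\begin{theorem}\label{theorem:main}
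Let $a$ range over the $n$ values $c\leq a<c+n$, and put $a_0=(2-\frac1{q+1}+\varepsilon)q^m$.
\begin{enumerate}
\item There is a constant $\mu>0$ such that $d(a)\geq\mu n$ for all $m$ and all $a\geq a_0$. In particular, $d(a)/\delta(a)$ is of order $n$ for $a_0\leq a\leq(2-\varepsilon)q^m$.
\item The equality $d(a)=\delta(a)$ holds for only $O(n/\log n)$ values of $a$.
\item For all but $O(n/\sqrt{\log n})$ of the values $a\geq a_0$,
$$d(a)>\delta(a)+\frac{\log m}{2\log(3q^2)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
\mbox{}
\begin{enumerate}
\item Choose $r$, independent of $m$, with $\kappa_rn\geq(\frac1{q+1}-\frac\varepsilon2)q^m$. Theorem~\ref{theorem:lower} gives $d(a)\geq\varepsilon q^m/(2r)$ for $a_0\leq a\leq2q^m$. The same holds for larger $a$, because the codes are nested. The last claim follows from Lemma~\ref{lemma:delta}.

\item Let $m$ be large and put $t_0=q^m-q^{m-1}+q^{m-2}$. There are $O(\sqrt n)$ values with $c\leq a<q^m$.

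If $a=q^m+t$ with $0\leq t<t_0$, then $\delta(a)=2\,\ell((t+q^h+1)Q)$ by (\ref{eq:order}). By Theorem~\ref{theorem:small}, $d(a)>\delta(a)$ unless the interval $(t,t+q^h+1]$ contains a non-gap. By (\ref{eq:semigroup}) there are fewer than $q^3$ non-gaps up to $t_0+q^h$, so this happens for $O(\sqrt n)$ values of $t$.

If $q^m+t_0\leq a\leq2q^m$, then $2q^m-a\leq n/q^2$, and Theorem~\ref{theorem:lower} gives $d(a)\geq(\kappa_2-q^{-2})\,n/2$. This exceeds $\delta(a)$ by Lemma~\ref{lemma:delta}.

If $a>2q^m$, then $\delta(a)=a-2g+2$. By Theorem~\ref{theorem:goppa}, equality holds for at most $2n/m+1$ such values.

\item For $a_0\leq a\leq2q^m$ and large $m$, the inequality follows from the first part and Lemma~\ref{lemma:delta}. For $a>2q^m$, add the bounds of Theorem~\ref{theorem:goppa} over $0\leq z\leq\log m/(2\log(3q^2))$. The exceptions lie in at most $2\sqrt m$ residue classes modulo an integer that is at least $m/4$, so there are $O(n/\sqrt m)$ of them.
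\end{enumerate}
\end{proof}

\end{document}
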